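\documentstyle[aps,prd,eqsecnum]{revtex}

\def\e{{\,\rm e}\,}
\def\const{{\rm const}}
\def\tr{{\rm tr}\,}
\def\E{{\cal E}}
\newcommand{\rf}[1]{(\ref{#1})}

\begin{document}

\title{First--order deconfinement in three--dimensional $SU(N)$ adjoint Higgs model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The deconfinement transition of the 3d $SU(N)$ adjoint Higgs model has been argued to be continuous for all $N$. We show that for every $N\ge5$ it is of first order on an open set of Higgs potentials, at arbitrarily weak coupling. The cause is the one--loop kinetic mixing of the photons. It couples the energy densities of two subgroups, which separately would have Potts or Ising transitions. We derive the induced coupling and prove that it is positive. Known exact results for coupled minimal models then give coexisting confined and deconfined phases. We find how the latent heat and the correlation length at the transition depend on the gauge coupling. The string tension stays finite up to the transition and drops to zero discontinuously.
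\end{abstract}

\section{Introduction}

Few gauge theories allow one to follow analytically both confinement and its loss at finite temperature. The adjoint Higgs model in three dimensions is one of them. Its Higgs field leaves only the photons massless. A dilute plasma of monopoles then gives them a mass and binds electric charges by strings \cite{Polyakov}.

Agasyan and Zarembo \cite{AZ} reduced the hot $SU(2)$ theory to the 2d sine--Gordon model. They related Polyakov loops to solitons, obtained the string tension from the exact soliton mass, and found a Berezinskii--Kosterlitz--Thouless transition. It was later understood that thermal W bosons intervene at a lower temperature and make the transition Ising--like \cite{DKKT}. Its position as a function of the Higgs mass was found in Ref.~\cite{KS}.

For $SU(N)$, Kogan, Tekin and Kovner \cite{KTK} concluded that the transition is of second order for every $N$. Lecheminant \cite{Lech} identified the self--dual critical point with the $Z_N$ parafermion theory \cite{FZ}. Both analyses take all fugacities equal and use the classical kinetic term of the photons.

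There are reasons to doubt that this is the whole answer. In spin systems with $N\ge5$ the parafermion point is multicritical \cite{DTT}. Simulations of pure Yang--Mills theory in 2+1 dimensions find a first--order transition for $N\ge5$ \cite{lattice}, and so do simulations of a Coulomb gas describing $SU(3)$ adjoint QCD \cite{ACP}. We know of no derivation of a first--order transition in the adjoint Higgs model.

The present paper gives one. For each $N\ge5$ and all sufficiently small gauge couplings we exhibit an open set of Higgs potentials for which the confined and the deconfined phases coexist at the critical temperature.

The light W bosons in these vacua belong to two commuting subgroups, $SU(3)\times SU(3)$ or $SU(3)\times SU(2)$, which we call blocks. Monopoles connecting the blocks are exponentially rare, whereas loops of heavy W bosons mix their photons at order $g^2$. The mixing is therefore the leading interaction between the blocks. We show that it induces a relevant coupling of their energy densities.

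Such couplings are known to cause first--order transitions in statistical models \cite{DR,Fradkin}, and the two cases we meet have been studied exactly \cite{Vaysburd,LLM,Baseilhac,DPTV}. What is new here is their derivation from the gauge theory, including the sign and the size of the coupling, and the consequences for deconfinement.

\section{$SU(N)$ adjoint Higgs model}
\label{model}

The Euclidean action is
\begin{equation}
S=\int d^3x\left[\frac{1}{2g^2}\,\tr F_{\mu\nu}^2
+\frac{1}{g^2}\,\tr(D_\mu\Phi)^2+V(\Phi)\right].
\end{equation}
As in Ref.~\cite{KTK}, $V$ is a general invariant potential that breaks the group to $U(1)^{N-1}$. Its minimum is at $\Phi={\rm diag}(v_1,\ldots,v_N)$ with $v_1>\ldots>v_N$. The W boson that connects the colors $a<b$ has the mass $v_{ab}=v_a-v_b$.

With each simple root $\alpha_j$, normalized by $\alpha_j^2=2$, one associates a W boson of mass $M_j$ and a fundamental monopole of action $S_j$:
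\begin{equation}
M_j=v_j-v_{j+1},\qquad S_j=\epsilon_jB_j,\qquad
B_j=\frac{4\pi M_j}{g^2}.
\end{equation}
Here $\epsilon_j\ge1$, and $\epsilon_j\to1$ in the BPS limit, where all other monopoles are composed of the fundamental ones \cite{Weinberg}. We take the Higgs masses to be a small but fixed fraction of $M\equiv M_1$, so that $\epsilon_j-1$ is small. The expansion parameter is $g^2/M$.

The numbers $M_j$ and $S_j$ can be varied independently. The former are set by the position of the minimum of $V$. As for the latter, the $j$th monopole is the only fundamental one in whose core the eigenvalues $j$ and $j+1$ of $\Phi$ meet. A term in $V$ supported near this collision changes $S_j$ alone.

We consider two families of vacua.

(i) $N\ge6$. The potential is even, $V(-\Phi)=V(\Phi)$, and $v_a=-v_{N+1-a}$. We take $M_2\approx M$ and $M_{j+1}\ge3M_j$ for $2\le j<[N/2]$. The blocks consist of the colors $\{1,2,3\}$ and $\{N-2,N-1,N\}$. They are exchanged by an exact symmetry, which is $\Phi\to-\Phi$ combined with the Weyl reflection $a\to N+1-a$.

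(ii) $N=5$. We take $M_2\approx M_4\approx M$ and $M_3\ge3M$. The blocks consist of the colors $\{1,2,3\}$ and $\{4,5\}$.

The approximate equalities are made precise in Sec.~\ref{blocks}. Simple roots that lie inside a block will be called light, and the others heavy.

\section{Partition function}
\label{pf}

Let $\e^{i\theta_a}$, with $\sum\theta_a=0$, be the eigenvalues of the Polyakov loop. At $T\sim g^2$ the dimensional reduction gives \cite{AZ,DKKT,KTK}
\begin{equation}\label{red}
S=\int d^2x\left[\frac{\Delta}{4\pi}\,(\partial\theta)^2+\delta{\cal L}
-2\sum_j\left(\zeta_j\cos\alpha_j\!\cdot\!\chi
+\tilde\zeta_j\cos\alpha_j\!\cdot\!\theta\right)\right],
\qquad \Delta=\frac{4\pi T}{g^2}.
\end{equation}
Here $\chi$ is the dual photon, so that $\cos\alpha\cdot\chi$ inserts a vortex of $\theta$. In terms of $\theta$ and its vortices the statistical weights are real and positive. The fugacities are $\zeta_j\propto\e^{-S_j}$ and $\tilde\zeta_j\propto\e^{-M_j/T}$. An operator with magnetic charge $n$ and electric charge $q$ has the dimension
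\begin{equation}\label{dim}
\frac{\Delta\,n^2}{2}+\frac{q^2}{2\Delta}.
\end{equation}

The term $\delta{\cal L}$ is the one--loop correction to the photon action. It is calculated in the Appendix and does not depend on the form of $V$:
\begin{equation}\label{oneloop}
\delta{\cal L}=-\frac{11\,T}{24\pi}\sum_{a<b}
\frac{(\partial\theta_a-\partial\theta_b)^2}{v_{ab}}.
\end{equation}

At the length scale $\e^\ell/T$ the dimensionless fugacities are
\begin{equation}\label{run}
\ln y_j=-\epsilon_jB_j+(2-\Delta)\,\ell,\qquad
\ln\tilde y_j=-\frac{B_j}{\Delta}+\left(2-\frac1\Delta\right)\ell,
\end{equation}
up to terms of order $\ln B_j$. For the light roots, with $\epsilon\equiv\epsilon_1$ and $B\equiv B_1$, the two reach unity together when \cite{KS}
\begin{equation}\label{tc}
T_c=\frac{g^2}{4\pi}\,\frac{2+\epsilon}{1+2\epsilon},\qquad
\ell=\ln\frac Tm=\frac{1+2\epsilon}{3}\,B.
\end{equation}
Thus $\Delta$ is slightly below one, and the mass scale $m$ corresponds to $\ell\approx B$.

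Consider now an operator whose magnetic or electric charge contains a heavy root $\alpha_j$. By the Bogomolny bound, or by the Boltzmann factor, its bare weight is at most $\e^{-B_j}$. No coupling grows faster than $\e^{2\ell}$. Hence such an operator is negligible as long as
\begin{equation}\label{heavy}
\ell<B_j/2.
\end{equation}
Since $B_j$ is at least about $3B$, this holds with exponential accuracy at the scale $m$, and at any scale that differs from $m$ by a power of $g^2/M$. Bare operators made of two or more light monopoles or W bosons can be dropped as well. They start from a weight of at most $\e^{-2B}$ and gain only a factor of about $\e^{B}$.

At these scales the theory therefore consists of the two blocks and of the remaining photons, which are free fields. The parts interact only through \rf{oneloop}.

Let $e^i$ be an orthonormal basis of traceless vectors in the first block, with $e^1=\alpha_1/\sqrt2$. Put $J^i_\mu=\sqrt{\Delta/2\pi}\;e^i\!\cdot\partial_\mu\theta$, so that the kinetic term is $J^2/2$. Primes will refer to the second block. The cross terms in \rf{oneloop} give
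\begin{equation}\label{mix}
S_{\rm mix}=\int d^2x\,\kappa_{ij}J^i_\mu J'^j_\mu,\qquad
\kappa_{ij}=\frac{11g^2}{24\pi}\sum_{a,b}\frac{e^i_a\,e'^j_b}{v_{ab}},
\end{equation}
where $a$ runs over the first block and $b$ over the second. This term is of order $g^2/M$. The other terms in \rf{oneloop} correct the kinetic matrix within each block, or mix the blocks with the free photons.

\section{Critical blocks}
\label{blocks}

We first neglect the mixing and recall what each block does by itself.

\subsection{$SU(2)$ block}

At $\Delta=1$ a single root in \rf{red} is equivalent to two free Majorana fermions with masses proportional to $\tilde\zeta\pm\zeta$ \cite{DKKT}. Denote the larger mass by $m_1$ for the root $\alpha_1$, and by $m_4$ for $\alpha_4$. The light fermion describes an Ising model perturbed by $t_I\int\E_I$.

All energy operators will have unit two--point functions, with the sign chosen so that they are positive on the confined side. Then
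\begin{equation}\label{tI}
t_I=\frac{m_1}{2\pi}\,\frac{\tilde y-y}{\tilde y+y}
\simeq\frac{3Bm_1}{4\pi}\,\frac{T-T_c}{T_c},
\end{equation}
where the last form follows by differentiating \rf{run} at $\ell=B$.

\subsection{$SU(3)$ block}

Let $\Delta=1$ for the moment, and choose
\begin{equation}\label{choice}
y_1=\tilde y_1,\qquad y_2=\tilde y_2=r\,y_1,
\end{equation}
with $r$ small but independent of $g$. These three conditions are met by adjusting $T$, $M_2$ and $S_2$.

Below the scale $m_1$ the first root leaves a critical Ising model, with order and disorder fields $s$ and $\tilde s$. Write $\alpha_2=-\alpha_1/2+\beta$, where $\beta^2=3/2$. After the heavy fermion is integrated out, the second root contributes
\begin{equation}\label{tim}
-\const\,\zeta_2\left(\tilde s\cos\beta\!\cdot\!\chi+s\cos\beta\!\cdot\!\theta\right).
\end{equation}

This theory was solved by Lecheminant in Sec.~4 of Ref.~\cite{Lech}. The Ising model and the boson, with $c=3/2$, decompose into the tricritical Ising model and the three--state Potts model \cite{CPSS}. The operator \rf{tim} is the subleading magnetization of the tricritical model. It is an integrable perturbation which gives that sector a gap $m_2\ll m_1$. Only the Potts sector remains massless.

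In the same decomposition $\E_I$, of weight $1/2$, is the product of the tricritical field of weight $1/10$ and the Potts energy $\E$, of weight $2/5$. The first factor has a nonzero expectation value, which is known exactly \cite{FLZZ}. Hence, below the scale $m_2$,
\begin{equation}\label{u}
\E_I\to u\,\E,\qquad u=\const\,m_2^{1/5}.
\end{equation}
We have $u>0$ because adding monopoles favors confinement. The Potts model is perturbed by $t\int\E$, with $t\simeq u\,t_I$.

The energy is the only relevant scalar of the Potts theory that is neutral under $Z_3$. Small departures from $\Delta=1$ and from \rf{choice} therefore only shift the critical temperature. The block has a Potts transition on an open set of parameters, which includes the physical values $\epsilon_j>1$ if these are close enough to one. In order--of--magnitude estimates we write $m$ for both $m_1$ and $m_2$.

In family (i) the two blocks become critical at the same temperature by symmetry. In family (ii) we arrange this by adjusting $S_4$, and we choose $M_4$ so that $m_4=m_1$.

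\section{Interaction between the blocks}
\label{interaction}

Now restore the mixing. In the absence of heavy roots the theory is invariant under the center of each block separately, and under shifts of the free photons. The only relevant operators with this symmetry are $\E$, $\E'$ and $\E\E'$. The effective action below the scale $m$ is thus
\begin{equation}\label{eff}
S_{\rm eff}=S_*+S'_*+\int d^2x\,\left(t\,\E+t'\E'-\lambda\,\E\E'\right),
\end{equation}
where $S_*$ and $S'_*$ are the two critical theories. The operator $\E\E'$ has the dimension $8/5$ in family (i) and $9/5$ in family (ii).

The free photons decouple from \rf{eff}. In the Potts theory the current $J_\mu$ is represented by a vector field of dimension $9/5$ \cite{Cardy}. The couplings $J\cdot\partial\theta$ and $\E(\partial\theta)^2$ to a free photon therefore have the dimension $14/5$ and are irrelevant. So is the direct product $J\cdot J'$.

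It remains to calculate $\lambda$. Seen from distances much larger than $|x|$ and $1/m$, a pair of currents in one block is a sum of local operators of the critical theory:
\begin{equation}\label{ope}
J^i_\mu(x)J^j_\nu(0)=G^{ij}_{\mu\nu}(x)+D^{ij}_{\mu\nu}(x)\,\E(0)+\ldots
\end{equation}
Equivalently, $D\langle\E\rangle$ is the leading term of the current correlator that is nonanalytic in $t$. The functions $D$ are real, since the currents and the weights are.

Insert \rf{ope}, and its analog for the second block, into the second--order term $-S_{\rm mix}^2/2$ of the effective action. The terms containing $G$ shift $t$, $t'$ and the vacuum energy. The remaining one gives
\begin{equation}\label{lambda}
\lambda=\frac12\sum_{\mu,\nu}\int d^2x\;
\tr\!\left(D_{\mu\nu}^{\rm T}\,\kappa\,D'_{\mu\nu}\,\kappa^{\rm T}\right),
\end{equation}
where the trace and the transposition refer to the color indices. A contribution mediated by the free photons needs extra mixing vertices and is of higher order in $g^2/M$.

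At momenta of order $m_1$ the function $D$ is determined by the free fermions of the first root. The calculation in the Appendix, combined with \rf{u}, gives
\begin{equation}\label{D}
D^{11}_{\mu\nu}(p)=u\,\delta_{\mu\nu}\,\frac{m_1}{p^2+m_1^2}.
\end{equation}
For an $SU(2)$ block the same formula holds with $u=1$. Corrections in $1-\Delta$ are small and will not be displayed.

All other contributions to $D$ involve the second root. On dimensional grounds they are at most of order $m_2^{6/5}/(p^2+m_2^2)$, which at $p\sim m_1$ is smaller than \rf{D} by the factor $m_2/m_1$.

The integral \rf{lambda} converges at both ends. At large momenta $D(p)$ falls as $1/p^2$. At large distances the Potts dimensions give $D(x)\sim|x|^{-14/5}$.

\subsection{Even potentials}

In family (i) we choose $e'^j$ to be the mirror image of $e^j$. Then $D'=D$, and the mixing matrix becomes
\begin{equation}\label{cauchy}
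\kappa_{ij}=\frac{11g^2}{24\pi}\sum_{a,b=1}^3\frac{e^i_ae^j_b}{v_a+v_b}
=\frac{11g^2}{24\pi}\int_0^\infty dz\,f_i(z)f_j(z),\qquad
f_i(z)=\sum_{a=1}^3e^i_a\e^{-zv_a}.
\end{equation}
Since $v_1>v_2>v_3>0$, the functions $f_i$ are linearly independent. Hence $\kappa$ is symmetric and positive definite, and \rf{lambda} is a sum of squares:
\begin{equation}\label{square}
\lambda=\frac12\sum_{\mu,\nu}\int\frac{d^2p}{(2\pi)^2}\,
\left\|\kappa^{1/2}D_{\mu\nu}(p)\,\kappa^{1/2}\right\|^2.
\end{equation}
This sign does not depend on the dynamics of the block. It is analogous to the attractive sign of the Casimir force between mirror images \cite{KK}.

The integral does not vanish. By \rf{D}, the momenta of order $m_1$ alone contribute
\begin{equation}
\kappa_{11}^2u^2\int\frac{d^2p}{(2\pi)^2}\,\frac{m_1^2}{(p^2+m_1^2)^2}
=\frac{\kappa_{11}^2u^2}{4\pi}.
\end{equation}
We conclude that
\begin{equation}\label{lam6}
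\lambda>0,\qquad \lambda\sim m^{2/5}\left(\frac{g^2}{M}\right)^2.
\end{equation}

\subsection{$SU(5)$}

In family (ii) $D'$ is given by \rf{D} with $u=1$, and it does not exceed $1/m_1$. The contributions of the second root to \rf{lambda} are then of relative order $(m_2/m_1)\ln(m_1/m_2)$. Neglecting them we obtain
\begin{equation}\label{lam5}
\lambda=\frac{\kappa_{11}^2\,u}{4\pi},\qquad
\kappa_{11}=\frac{11g^2}{48\pi}
\left(\frac1{v_{14}}+\frac1{v_{25}}-\frac1{v_{15}}-\frac1{v_{24}}\right).
\end{equation}
The bracket is nonzero. Indeed, $v_{14}+v_{25}=v_{15}+v_{24}$, the pair on the left lies between the pair on the right, and $1/v$ is strictly convex. Thus $\lambda$ is again positive, and it is of order $m^{1/5}(g^2/M)^2$.

\section{Deconfinement phase transition}

\subsection{Coexistence of phases}

We need one fact about the theory \rf{eff}: at $t=t'=0$ and $\lambda>0$ it is massive.

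For two Potts models this follows from the exact solution of two minimal models coupled by $\Phi_{21}\Phi'_{21}$ \cite{Vaysburd,LLM}. Equation (56) of Ref.~\cite{Baseilhac}, specialized to the model ${\cal M}_{5/6}$, gives the mass of the lightest kink:
\begin{equation}\label{kink}
m_*=\frac{16}{3\pi}\left[\frac{\pi\,\Gamma(1/5)}{4\,\Gamma(4/5)}\,\lambda\right]^{5/2}.
\end{equation}
For a Potts model coupled to an Ising model, Dorey, Provero, Tateo and Vinti \cite{DPTV} argued that the theory is integrable, proposed its massive kink spectrum, and supported their phase diagram numerically. Here $m_*\propto\lambda^5$ on dimensional grounds. With \rf{lam6} and \rf{lam5} we get
\begin{equation}\label{mstar}
m_*\sim m\left(\frac{g^2}{M}\right)^5\quad(N\ge6),\qquad
m_*\sim m\left(\frac{g^2}{M}\right)^{10}\quad(N=5).
\end{equation}
In both cases $m_*\ll m$, so the irrelevant operators omitted from \rf{eff} are negligible. On the other hand, $m_*$ lies exponentially far above the scale at which the heavy roots matter.

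The gap and the sign of $\lambda$ together determine which phases coexist. To see this, regularize \rf{eff} by $Q$--state and $Q'$--state Potts spins on a square lattice, with $Q=3$ and $Q'=3$ or $2$. Take the bond weight \cite{DR,DJLP}
\begin{equation}\label{lat}
1+w\sqrt Q\,\delta+w\sqrt{Q'}\,\delta'+\sqrt{QQ'}\,\delta\delta',
\end{equation}
where $\delta$ and $\delta'$ are the Kronecker symbols of neighboring spins.

This model is self--dual for every $w$, which enforces $t=t'=0$. At $w=1$ it decouples into two critical models. In the random--cluster representation, with bond occupations $\nu,\nu'\in\{0,1\}$, lowering $w$ adds $2|\ln w|(\nu-\frac12)(\nu'-\frac12)$ to the logarithm of the weight. Hence $w<1$ corresponds to $\lambda>0$.

For the same reason the measure satisfies the FKG inequality when $w\le1$ \cite{PV}. It then has a minimal (free) state and a maximal (wired) state, and duality exchanges the two.

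Suppose that the clusters of one species percolate in the free state. Then they percolate in the wired state too. By duality, so do the dual clusters in the wired state. This is impossible in a planar FKG state, by Zhang's argument \cite{Grimmett}. So both species are disordered in the free state.

Because of the gap, their correlations there decay exponentially. The dual clusters therefore percolate in the free state, and by duality both species are ordered in the wired state. The two states are distinct and one dominates the other, so their bond densities differ.

Consequently, at $t=t'=0$ a vacuum in which both blocks confine coexists with vacua in which both are deconfined, and the energy densities jump. By duality and scaling,
\begin{equation}\label{vev}
\langle\E\rangle=\pm\const\,m_*^{4/5},
\end{equation}
and $\langle\E'\rangle$ has the same sign. The exact one--point functions proposed in Ref.~\cite{Baseilhac} confirm this for two Potts models.

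The vacua cross in energy on the line $t|\langle\E\rangle|+t'|\langle\E'\rangle|=0$. Both $t$ and $t'$ grow with the temperature, so this line is crossed transversally. A level crossing between gapped vacua survives small changes of all parameters, and the conditions imposed above therefore need only hold within open ranges. For $N=5$, the requirement $|t'|\ll m_*$ and eq.~\rf{tI} allow the critical temperatures of the blocks to differ by a fraction of order $(g^2/M)^{11}$.

\subsection{Polyakov loops}

The photons outside the blocks are still massless at the scale $m_*$. To identify the two phases of the full gauge theory we must restore the heavy roots.

Take first the vacuum in which both blocks confine. Call a set of adjacent colors a group if the monopoles inside it have condensed. Initially the groups are the two blocks and the remaining single colors.

An electric charge $q$ that is not constant on some group is attached to a string and drops out. A monopole that joins two groups of $n$ and $n'$ colors is not confined. Its factors along the massive fields acquire expectation values, and by \rf{dim} what remains is a cosine of dimension
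\begin{equation}\label{join}
\frac\Delta2\left(\frac1n+\frac1{n'}\right)\le\Delta.
\end{equation}
It is relevant, and for the root $\alpha_j$ it becomes strong no later than $\ell\approx B_j$. By \rf{heavy}, the next heavier root is negligible until $\ell\approx3B_j/2$. The heavy roots can thus be treated one after another, in mirror pairs for family (i).

No electric operator competes at any step. Its charge must be an integer vector with zero sum that is constant on each group. The shortest such vectors that contain no heavier root are the following.

--- When a group of $n\ge3$ colors absorbs one more color, $q^2=n+n^2\ge12$.

--- At the last step for even $N$, $q^2=N\ge6$.

--- At the last step for odd $N\ge7$, $q^2=N-1\ge6$.

--- For $N=5$, $q=(2,2,2,-3,-3)$ and $q^2=30$.

All these operators have dimension at least $3/\Delta$ and are irrelevant. So all the fundamental monopoles condense in turn, and all photons become massive. Every Polyakov loop of nonzero $N$--ality has an exponentially decaying correlator. This is the confinement phase.

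In the vacua where both blocks are deconfined the same argument applies with electric and magnetic charges interchanged and $\Delta\to1/\Delta$. The competing magnetic operators now have dimension at least $3\Delta>2$. All the W bosons condense, all $\theta_a$ are pinned, and $Z_N$ is completely broken. This is the deconfinement phase.

The heavy roots change the free energy of either phase by an amount that is exponentially small compared with $m_*^2$. They shift the level crossing slightly but cannot remove it. The gauge theory therefore passes directly from complete confinement to complete deconfinement through a first--order transition, at the temperature \rf{tc} to leading order.

\subsection{Latent heat and string tension}

The energy per unit area is $T^2\partial_T\ln Z$ divided by the area. From \rf{eff} its jump is
\begin{equation}
L=2T_c^2\left(\frac{dt}{dT}\,|\langle\E\rangle|
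+\frac{dt'}{dT}\,|\langle\E'\rangle|\right).
\end{equation}
By \rf{tI} and \rf{u}, $T_c\,dt/dT\sim m^{6/5}M/g^2$. For $N=5$ the Ising term is subleading, since $\langle\E'\rangle\sim m_*$. Using \rf{mstar} and \rf{vev} we find
\begin{equation}\label{latent}
L\sim T_c\,m^2\left(\frac{g^2}{M}\right)^3\quad(N\ge6),\qquad
L\sim T_c\,m^2\left(\frac{g^2}{M}\right)^7\quad(N=5).
\end{equation}

As in Ref.~\cite{AZ}, the tension $\sigma_k$ is the temperature times the mass of the lightest 2d state of $N$--ality $k$. We have just seen that the confined vacuum is gapped up to and including $T_c$. All the tensions therefore have nonzero limits there, and they drop to zero discontinuously.

The simplest case is $SU(6)$. The subgroup $Z_3$ of its center acts trivially on the one photon outside the blocks. A state with $k=1$ or $k=2$ must then contain an excitation of the theory \rf{eff}. Its mass is $m_*$ times a universal function of $t/m_*^{6/5}$. As the transition is approached from below, the fundamental tension first follows the Potts law $\sigma_1\propto(T_c-T)^{5/6}$. It then levels off at
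\begin{equation}\label{jump}
\sigma_1(T_c-0)=\const\;T_c\,m_*\sim T_c\,m\left(\frac{g^2}{M}\right)^5.
\end{equation}
The crossover takes place at $T_c-T\sim T_c\,(g^2/M)^7$.

\section{Discussion}

Weak coupling does not make deconfinement in the adjoint Higgs model continuous. For every $N\ge5$ there are Higgs potentials for which it is of first order, with the correlation length and the latent heat given by \rf{mstar} and \rf{latent}. The transition is very weak, but its strength is suppressed only by powers of $g^2/M$ relative to the natural scale $m$.

This does not conflict with the solution of the exactly self--dual model \cite{Lech}. Electric--magnetic duality inverts the kinetic matrix of the photons, so it reverses the sign of the mixing. The gauge theory is thus not self--dual. At second order the mixing produces a perturbation that is even under duality, and no choice of the temperature can cancel it.

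The mechanism needs two blocks whose thermal dimensions add up to less than two. The smallest example is $SU(3)\times SU(2)$, while for $SU(2)\times SU(2)$ the coupling is only marginal. The threshold $N=5$ coincides with the one at which the second thermal operator of the parafermion theory, of dimension $12/(N+2)$, becomes relevant \cite{DTT}. It is also the value from which lattice simulations find a clear first--order transition \cite{lattice}.

Our derivation is a weak--coupling expansion combined with published exact results in two dimensions, and it relies on the usual assumptions behind those results. The mass gap of the Potts--Ising theory \cite{DPTV} is less firmly established than that of two Potts models. It is needed only for $N=5$.

We have not shown that the transition is of first order for all potentials. The open sets we found are narrow, because the conditions \rf{choice} fix $M_2/M_1$ and $\epsilon_2$ to an accuracy of order $g^2/M$. For even potentials, however, these conditions served only to establish that an $SU(3)$ block has a Potts transition with $D\ne0$. The positivity of \rf{square} does not depend on them. Universality \cite{SY} suggests that any continuous transition of the block is of this kind. We therefore expect, although we have not derived it, that the transition is of first order for generic even potentials in which the lightest W bosons form two mirror $SU(3)$ blocks.

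\appendix
\section*{One--loop calculations}

Consider the W boson $(a,b)$ in a constant Abelian field of strength $F=|F_a-F_b|$. In the background Feynman gauge it consists of three vector components, one Goldstone field and two ghosts, all complex and of mass $v_{ab}$. The magnetic moment shifts the squared masses of the vector components by $0$ and $\pm2F$. There are no other charged fields, because all off--diagonal components of $\Phi$ are Goldstone fields. The contribution to the 3d Lagrangian is
\begin{equation}
-\int_0^\infty\frac{dz}{z}\,\frac{\e^{-v_{ab}^2z}}{(4\pi z)^{3/2}}\,
\frac{Fz}{\sinh Fz}\,\Bigl[(1+2\cosh2Fz)+1-2\Bigr].
\end{equation}
The last two factors expand as $2+\frac{11}{3}F^2z^2+\ldots$, and the $F^2$ term integrates to $-11F^2/(24\pi v_{ab})$. For static fields $F=T|\partial\theta_a-\partial\theta_b|$. Integration over the Euclidean time then gives \rf{oneloop}.

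Next we derive \rf{D}. For one root at $\Delta=1$, put $\alpha\cdot\theta=\sqrt{4\pi}\,\vartheta$, so that $J=\partial\vartheta$. Let $\E_I$ and $\E_h$ be the energy operators of the light and the heavy Majorana fermion. The fermionization rules are
\begin{equation}\label{ferm}
2\zeta\cos\alpha\!\cdot\!\chi=\frac{\mu}{2\pi}\,(\E_h+\E_I),\qquad
2\tilde\zeta\cos\alpha\!\cdot\!\theta=\frac{\tilde\mu}{2\pi}\,(\E_h-\E_I),
\end{equation}
where $\mu/\tilde\mu=\zeta/\tilde\zeta$ and $m_1=\mu+\tilde\mu$.

The current is a product of one light and one heavy field. Contract the heavy fields in $J_\mu(x)J_\nu(0)$. The only nonvanishing bilinear of a Majorana field without derivatives is the scalar $\E_I$, and it is produced only by the mass term of the heavy propagator. Therefore
\begin{equation}
D_{\mu\nu}(p)=C\,\delta_{\mu\nu}\,\frac{m_1}{p^2+m_1^2}.
\end{equation}

The constant $C$ is fixed at large momenta. The W boson potential changes the longitudinal part of the current correlator by $-4\pi\cdot2\tilde\zeta\langle\cos\alpha\cdot\theta\rangle/p^2$. The monopoles are vortices of $\vartheta$ with circulation $\pm\sqrt{4\pi}$ and total density $2\zeta\langle\cos\alpha\cdot\chi\rangle$. They contribute $4\pi\cdot2\zeta\langle\cos\alpha\cdot\chi\rangle/p^2$ to the transverse part. By \rf{ferm}, the coefficient of $\langle\E_I\rangle$ in the trace of the correlator is $2(\mu+\tilde\mu)/p^2=2m_1/p^2$. Hence $C=1$.

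\end{document}
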